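\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}
\newtheorem{LEM}{Lemma}
\renewcommand{\theLEM}{\Alph{LEM}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathsf H}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Existence and complexity of quasi-Strebel structures]{On existence and complexity of quasi-Strebel structures for differentials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

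\begin{abstract}
B.~Shapiro and G.~Tahar proved that a meromorphic $k$-differential with admissible singularities has a quasi-Strebel structure if $k\ge4$ is even, or if $k$ is odd and its periods satisfy a rationality condition. They expected arithmetic obstructions for odd $k$. We show that there are none: for every $k\ge3$, admissibility is necessary and sufficient. We bound the number of secondary singularities of the structure independently of $k$ and of the periods, and we prove a lower bound for generic differentials. The two bounds coincide when there is exactly one pole of order $-k$ and all zeros have order less than $k/2$. For holomorphic differentials with simple zeros they differ by at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $Y$ be a compact connected Riemann surface of genus $g$. A \emph{$k$-differential} $\Psi$ on $Y$ is a non-zero meromorphic section of the $k$-th power of the canonical bundle. Its zeros and poles are its \emph{singularities}, and all other points are \emph{regular}. A \emph{natural parameter} is a local coordinate $W$ with $dW^k=\Psi$. A \emph{trajectory} is a straight line locally given by $\im W=\mathrm{const}$ for some natural parameter $W$.
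\end{definition}

Throughout, $k\ge3$ and $\zeta=e^{2\pi i/k}$, and poles have negative order. Natural parameters are unique up to $W\mapsto\zeta^jW+c$, so they define a flat metric. A singularity of order $m>-k$ is a \emph{conical point} of angle $2\pi+2\pi m/k$. Removing from $Y$ the poles of order at most $-k$, we obtain a complete flat surface $X$. A pole of order exactly $-k$ is the end of a half-infinite cylinder in $X$, see \cite{BCGGM}.

\smallskip
A quadratic differential is Strebel when its closed trajectories fill the surface up to measure zero \cite{Str}. Building on the level functions of \cite{BaSh}, Shapiro and Tahar \cite{ST} proposed a substitute for $k\ge3$. A \emph{quasi-Strebel structure} fills the surface with closed broken trajectories, which are the level curves of a continuous function made of finitely many pieces of the form $\im W$. The first examples were potentials of limiting root distributions of polynomial solutions of linear differential equations \cite{BR,HoSh}. To our knowledge, the best general existence result so far is the following. (Quoted results carry letters. Numbers in references to \cite{ST} are those of the arXiv version.)

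\begin{THEO}[{\cite[Theorem 1]{ST}}]\label{th:ST}
Let $\Psi$ be a $k$-differential with admissible singularities. It has a quasi-Strebel structure if $k$ is even. For odd $k$, it has one provided that all periods of $\sqrt[k]{\Psi}$ between conical points lie in $\QQ(\zeta)$, up to a common factor.
\end{THEO}

The odd case relies on Kenyon's theorem on tilings by triangles \cite{Ke}, in which an arithmetic condition is unavoidable. Accordingly, the authors of \cite{ST} predicted arithmetic obstructions for odd $k$ and asked for a necessary and sufficient condition \cite[Problem 2]{ST}.

\smallskip
Theorem~\ref{th:main} below solves this problem and disproves the prediction: \emph{every} differential of order $k\ge3$ with admissible singularities has a quasi-Strebel structure. The theorem also bounds the number of secondary singularities, that is, of regular points at which three or more pieces meet. This bound is new for even $k$ as well. Theorem~\ref{th:lower} gives a lower bound. For example, suppose that there are $n$ conical points and one pole of order $-k$, and that the zeros have order less than $k/2$. Then $4g-2+n$ secondary singularities, counted with multiplicity, always suffice, and almost every such differential needs that many.

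\smallskip
Instead of tiling the surface, we move a closed broken trajectory across it and record the time of arrival. For a plane polygon, this process is the straight skeleton construction of Aichholzer, Aurenhammer, Alberts and G\"artner \cite{AAAG}, from whom we also borrow the word ``roof''. The fillings of triangles and trapezoids in \cite{ST} are special cases of it. What has to be added is the passage through conical points and the treatment of the cylindrical ends.

\smallskip
In \S~\ref{sec:basic} we give the definitions and prove the main theorem. The lower bounds are proved in \S~\ref{sec:lower}, and \S~\ref{sec:final} lists what remains open.

\section{Basic notions and the main theorem}\label{sec:basic}

\subsection{Roofs and quasi-Strebel structures}

\begin{definition}
The differential $\Psi$ has \emph{admissible singularities} if it has no pole of order less than $-k$ and, at each pole of order $-k$, the closed geodesics of the cylinder are trajectories.
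\end{definition}

\begin{remark}
For the normal form $rz^{-k}dz^k$, the last condition reads $r=(ia)^k$ with $a$ real. In \cite{ST} it is written as $r\in i^k\bR$. For odd $k$ this is the same. For even $k$ the real factor must be understood to be positive, since the cylinders are cut off along trajectories in \cite[Proposition 2]{ST}.
\end{remark}

\begin{definition}
A \emph{roof} is a continuous function $\Phi:X\to\bR$ which, outside finitely many straight segments and rays, is locally equal to $\im W$ for some natural parameter $W$. Here a \emph{ray} is a straight half-line tending to a pole of order at most $-k$. The \emph{switching set} $S_\Phi$ is the closure in $X$ of the set of regular points where $\Phi$ is not smooth.
\end{definition}

A \emph{closed broken trajectory} is a simple closed curve made of finitely many segments of trajectories. In these terms, Definitions 9 and 10 of \cite{ST} read as follows.

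\begin{definition}
A roof $\Phi$ defines a \emph{quasi-Strebel structure} if $S_\Phi$ is compact and almost all components of almost all level curves of $\Phi$ are closed broken trajectories of uniformly bounded length.
\end{definition}

\begin{LEM}[{\cite[Lemma 2]{ST}}]\label{lm:nec}
A differential with a quasi-Strebel structure has admissible singularities.
\end{LEM}

\begin{lemma}\label{lm:auto}
If $\Psi$ has admissible singularities, then every roof with compact switching set defines a quasi-Strebel structure.
\end{lemma}

\begin{proof}
Near a pole of order $-k$, the form $d\Phi$ is the imaginary part of a branch of $\sqrt[k]\Psi$ with real period. Hence $|\Phi|\to\infty$ there, and the level curves are the closed geodesics of the cylinder. The rest of $X$ has a finite triangulation with $\Phi$ linear and non-constant on each triangle. So the level sets are compact and of bounded length. Those which miss the vertices are disjoint unions of closed broken trajectories.
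\end{proof}

Following \cite{ST}, we call a regular point of $S_\Phi$ a \emph{secondary singularity} if $S_\Phi$ is not locally a straight line through it. Its valency in $S_\Phi$ is at least $3$. Indeed, $d\Phi$ cannot jump exactly once along a small circle, and if it jumps exactly twice, then both edges lie on the line where two linear functions agree.

\begin{definition}
The \emph{multiplicity} of a secondary singularity is its valency minus $2$. We denote by $s(\Phi)$ the number of secondary singularities counted with multiplicity, and by $\rho(\Phi)$ the number of rays in $S_\Phi$.
\end{definition}

\subsection{Main theorem}

Let $h=\lfloor (k-1)/2\rfloor\ge1$ be the largest integer less than $k/2$. For $m\in\bZ$, put
$$
w(m)=\begin{cases}1&\text{if } m<0,\\ \lceil m/h\rceil&\text{if } m\ge0.\end{cases}
$$
Thus $w(0)=0$, and $w(m)=1$ for all other $m<k/2$. Let $m_1,\dots,m_n$ be the orders of the conical points of $\Psi$. Let $n'$ be the number of these orders which are not divisible by $k$, and let $p$ be the number of poles of order $-k$.

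\begin{theorem}\label{th:main}
Let $k\ge3$ be arbitrary.

\noindent{\rm(i)} A $k$-differential $\Psi$ has a quasi-Strebel structure if and only if it has admissible singularities.

\noindent{\rm(ii)} In that case, if $n+p\ge1$, the structure can be chosen so that
$$
s(\Phi)\le 4g-2+\sum_{i=1}^n w(m_i)+\delta,\qquad
\delta=\begin{cases}2p-2&\text{if } p\ge1,\\ 3&\text{if } p=0,\ k\ne4,\\ 4&\text{if } p=0,\ k=4.\end{cases}
$$

\noindent{\rm(iii)} Every $k$-differential with admissible singularities has a quasi-Strebel structure with $s(\Phi)\le 12g+5n'+6p$.
\end{theorem}

We first prove a statement about surfaces with boundary.

\begin{definition}
Let $U\subset X$ be a connected open set whose frontier is a non-empty finite union of non-degenerate straight segments. Its completion $M$ in the path metric is a flat surface with compact boundary. We call $M$ a \emph{base} if, near all but finitely many boundary points, it is given by $\im W\ge0$ for some natural parameter $W$.
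\end{definition}

The boundary of a base turns by multiples of $2\pi/k$. So the interior angle at a boundary point is $\pi+2\pi j/k$, for an integer $j\ge-h$ which we call the \emph{order} of the angle. The point is a \emph{corner} if $j\neq0$. Angles larger than $2\pi$ are allowed. Put
$$
T(M)=\sum_{\text{corners}}w(j)+\sum_{\substack{\text{interior}\\ \text{conical points}}}w(m)-2\chi(M).
$$
We always have $T(M)\ge0$. Indeed, if $\chi(M)>0$, then $M$ is a compact disk, and the Gauss--Bonnet formula gives $\sum j+\sum m=-k$. Every term exceeds $-k$, so at least two terms are negative.

\smallskip
Next we define the \emph{collar} of a base. Write the order $j$ of each corner as a sum of $w(j)$ non-zero integers of the same sign and of absolute value at most $h$. Regard the corner as $w(j)$ consecutive vertices having these orders, joined by sides of length zero. To a side of length $\ell\ge0$, running from a vertex of order $j_1$ to a vertex of order $j_2$ with $M$ on its left, assign the trapezoid
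\begin{equation}\label{eq:trap}
\Big\{x+iy:\ y\ge0,\ \ -y\tan\frac{\pi j_1}{k}\le x\le \ell+y\tan\frac{\pi j_2}{k}\Big\}.
\end{equation}
To a boundary circle of length $\ell$ without corners, assign the cylinder $(\bR/\ell\bZ)\times[0,\infty)$. Let $\tau_0\in(0,\infty]$ be the first positive height at which some trapezoid has width zero. Up to this height, glue consecutive trapezoids along their lateral sides, matching points of equal height $y$. We call the glued lateral sides \emph{seams}. Each seam inherits the order $j$ of its vertex, and the gluing along it is a rotation by $\pm2\pi j/k$.

For $t\le\tau_0$, let $A_t$ be the part $\{y<t\}$ of the resulting flat surface. It is homeomorphic to $\partial M\times[0,t)$. The lower angles of \eqref{eq:trap} are $\pi/2+\pi j_1/k$ and $\pi/2+\pi j_2/k$, and for $\ell=0$ the angle at the apex is $\pi(j_1+j_2)/k$. Hence $A_t$ and $M$ have the same side lengths and the same corner angles. For small $t$ there is therefore a unique locally isometric open embedding $f:A_t\to M$ which is the identity on the boundary. It makes $x+iy$ a natural parameter on each trapezoid. For $\ell>0$ this is the definition of a base, and for $\ell=0$ it follows from the form of the gluings.

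\begin{proposition}\label{pr:roof}
Let $\Psi$ be any $k$-differential and $M$ a base. There is a proper roof $\Phi:M\to[0,\infty)$ which coincides near $\partial M$ with the height $y$ of the collar and satisfies
$$
s(\Phi)+\rho(\Phi)\le T(M).
$$
Here $s(\Phi)$ counts the secondary singularities in the interior of $M$.
\end{proposition}

\begin{proof}
We use induction on $T(M)+\nu(M)$, where $\nu(M)$ is the number of interior conical points. Let $\tau\le\tau_0$ be the supremum of those $t$ for which the embedding $f:A_t\to M$ exists. These embeddings are compatible, so they define an embedding of $A_\tau$. Its image contains no interior conical point. On this image put $\Phi=y\circ f^{-1}$.

Suppose that $\tau=\infty$. Then $A_\tau$ is complete, so every path of finite length starting on $\partial M$ lifts to it. Hence $f$ is onto and $\chi(M)=0$. Then $s(\Phi)=0$, while $\rho(\Phi)$ and $T(M)$ both equal the number of seams. From now on, let $\tau<\infty$.

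\smallskip
\emph{Step 1. The remaining bases.} Since $M$ is complete, $f$ extends continuously to the compact set $\bar A=\{y\le\tau\}$. The set $G=f(\{y=\tau\})$ is a finite union of straight segments and points, hence a finite graph. It is disjoint from $f(A_\tau)$, because $f$ is an open embedding of $A_\tau$ and $A_\tau$ is dense in $\bar A$. Thus
$$
M=f(A_\tau)\sqcup G\sqcup U'
$$
with $U'$ open.

Let $P$ be a point of $G$ of valency $v$. The graph cuts a small punctured disk around $P$ into $v$ sectors. (For $v=0$ we regard the punctured disk itself as a sector.) Each sector lies either in $f(A_\tau)$ or in $U'$, and we call it \emph{old} or \emph{new} accordingly. Near each preimage of $P$, the map $f$ sends $A_\tau$ isometrically onto an old sector. By the compactness of $\bar A$, every old sector arises in this way. Adding up the upper angles of the trapezoids, we find that the angle of an old sector is
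\begin{equation}\label{eq:old}
\pi-\frac{2\pi}{k}\sum j_\alpha\quad\text{if } v\ge1,\qquad\qquad -\frac{2\pi}{k}\sum j_\alpha\quad\text{if } v=0.
\end{equation}
Here the $j_\alpha$ are the orders of the seams which end at $P$ inside that sector.

Every edge of $G$ has an old side, on which $\Phi-\tau=\im W<0$ for a natural parameter $W$. If the other side is new, it is given by $\im W>0$. Therefore the completions $M_1,\dots,M_q$ of the components of $U'$ are bases.

Attach to each $P\in G$ the following numbers:
\begin{itemize}
\item $m$, the order of $\Psi$ at $P$;
\item $a$, the number of seams ending at $P$;
\item $u$, the number of new sectors, and $j'_1,\dots,j'_u$, the orders of their angles;
\item $b=w(j'_1)+\dots+w(j'_u)$;
\item $r$, the number of half-edges of $G$ at $P$ with two old sides.
\end{itemize}
Then $v=2u+r$. Additivity of the Euler characteristic with compact supports gives $\chi(M)=\chi(G)+\sum\chi(M_i)$. Moreover $2\chi(G)=\sum_P(2-v)$, and every seam ends at exactly one point of $G$. Consequently
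\begin{equation}\label{eq:drop}
T(M)-\sum_{i=1}^qT(M_i)=\sum_{P\in G}\Delta(P),\qquad \Delta(P)=w(m)+a-b+v-2.
\end{equation}

\smallskip
\emph{Step 2. Regular points of $G$.} Let $m=0$. Each new sector has angle less than $2\pi$, so $|j'_\beta|\le h$ and $b\le u$. Hence
\begin{equation}\label{eq:val}
\Delta(P)=(a+b+r-2)+2(u-b)\ge a+b+r-2.
\end{equation}
If $v=0$, then $\sum j_\alpha=-k$ by \eqref{eq:old}, so $a\ge3$ and $\Delta(P)\ge1$. If $v\ge1$, let $o=u+r\ge1$ be the number of old sectors. Then $\Delta(P)=(a+o-2)+(u-b)$, which is positive when $a+o\ge3$. By \eqref{eq:old}, the three remaining cases are as follows.
\begin{itemize}
\item[(a)] $o=1$, $a=0$. There are an old half-disk and a new half-disk.
\item[(b)] $o=1$, $a=1$. There are an old sector bisected by a seam of some order $j$, and a new sector of the same order $j$.
\item[(c)] $o=2$, $a=0$. There are two old half-disks.
\end{itemize}
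In these cases $\Delta(P)=0$, and we call $P$ \emph{ordinary}.

\smallskip
\emph{Step 3. Conical points of $G$.} Let $m\ne0$, so that $w(m)\ge1$. We claim that $\Delta(P)\ge0$. If $u=0$, then $b=0$, and $a+v\ge1$ by \eqref{eq:old}, which proves the claim.

Let $u\ge1$. The angles of all sectors add up to $2\pi+2\pi m/k$, which means that
$$
\sum_{\beta=1}^u j'_\beta=m+\sum_{\alpha=1}^a j_\alpha-(v-2)\frac k2\le m+ah-(u-1)h.
$$
Suppose that some $j'_\beta$ is positive. At most $u-1$ of these orders are non-positive, and each of them is at least $-h$. So the sum of the positive ones is at most $m+ah\le h(w(m)+a)$. Since $w(j')<j'/h+1$ for $j'>0$ and $w(j')\le1$ otherwise, we obtain
$$
b\le w(m)+a+u-1.
$$
If no $j'_\beta$ is positive, the same inequality holds because $b\le u$. In both cases $\Delta(P)\ge v-u-1\ge0$.

\smallskip
\emph{Step 4. Conclusion.} Suppose first that all points of $G$ are ordinary. Then $\tau<\tau_0$, since $a\ge2$ or $v=0$ at the tip of a collapsed trapezoid. If only (a) and (b) occurred, the collars of the $M_i$ would extend $f$ to an embedding of some $A_t$ with $t>\tau$, which is impossible. The points of type (c) form an open and closed subset of $G$, so some component of $G$ is a closed geodesic with old sides only. Together with the adjacent components of $f(A_\tau)$, it forms an open and closed subset of $M$. Hence $U'=\emptyset$, and setting $\Phi=\tau$ on $G$ gives a roof with $s=\rho=0$.

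Otherwise $G$ contains a conical point or a point with $\Delta(P)\ge1$. All $\Delta(P)$ and all $T(M_i)$ are non-negative, so \eqref{eq:drop} shows that $T+\nu$ is smaller for each $M_i$ than for $M$. Let $\Phi_i$ be the roof on $M_i$ given by induction. Put $\Phi=\tau$ on $G$ and $\Phi=\tau+\Phi_i$ on $M_i$. This is a proper roof on $M$.

It is linear across each edge of $G$ which has a new side. So the switching edges at a regular point $P\in G$ are the $a$ seams which end there, the $b$ seams of the $M_i$ which start there, and the $r$ half-edges with two old sides. By \eqref{eq:val}, if $P$ is a secondary singularity, its multiplicity is at most $\Delta(P)$. There are no secondary singularities in $f(A_\tau)$. Hence
$$
s(\Phi)+\rho(\Phi)\le\sum_{P\in G}\Delta(P)+\sum_{i=1}^qT(M_i)=T(M).\qedhere
$$
\end{proof}

Admissibility allows us to remove the rays.

\begin{lemma}\label{lm:cap}
If $\Psi$ has admissible singularities and $\Phi$ is a roof on $X$, then there is a roof $\widetilde\Phi$ with compact switching set and $s(\widetilde\Phi)=s(\Phi)+\rho(\Phi)$.
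\end{lemma}

\begin{proof}
Consider a pole to which at least one ray of $S_\Phi$ tends. By admissibility, its cylinder has coordinates $x\in\bR/c\bZ$ and $y\ge0$ such that $\varepsilon(x+iy)$ is a natural parameter for some $\varepsilon\in\{1,-1\}$. For large $y$, the set $S_\Phi$ consists of disjoint rays. Non-parallel rays in a cylinder meet infinitely often, so these rays have a common direction $(\beta,1)$. By continuity of $\Phi$, its derivative in this direction has the same value $\lambda$ on all the strips between the rays. Thus, for large $y$,
$$
\Phi=\lambda y+\varphi(\xi),\qquad \xi=x-\beta y,
$$
where $\varphi$ is $c$-periodic, piecewise linear and non-constant. The gradient $(\varphi',\lambda-\beta\varphi')$ is a non-constant unit vector, and its mean over a circle $y=\mathrm{const}$ is $(0,\lambda)$. Therefore $|\lambda|<1$.

Take a large constant $B$. In the cylinder, replace $\Phi$ by
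$$
\max(\Phi,\,y-B)\quad\text{if }\varepsilon=1,\qquad\qquad \min(\Phi,\,B-y)\quad\text{if }\varepsilon=-1.
$$
The new function equals $\Phi$ below the closed polygonal curve
$$
y=\frac{B+\varepsilon\varphi(\xi)}{1-\varepsilon\lambda}.
$$
Above this curve it equals $\varepsilon(y-B)$, which is the imaginary part of a natural parameter. The curve meets each ray once and has no other vertices. So each ray now stops at a secondary singularity of valency $3$. We do this at every such pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity in (i) is Lemma~\ref{lm:nec}. Let $\Psi$ have admissible singularities, and put $\mu=\sum w(m_i)$. By Lemmas~\ref{lm:auto} and~\ref{lm:cap}, it suffices to find a roof on $X$ for which $s+\rho$ satisfies the stated bounds.

Let $p\ge1$, and choose a pole of order $-k$. The natural parameters of $(-1)^k\Psi$ are the negatives of those of $\Psi$, and the same holds for roofs. So we may assume that a neighbourhood of this pole is a cylinder $\{\im W<0\}$ bounded by a regular closed trajectory. Its complement $M$ in $X$ is a base without corners, and $\chi(M)=2-2g-p$. Thus $T(M)=\mu+4g-4+2p$. The roof of Proposition~\ref{pr:roof} extends by $\im W$ to the removed cylinder, and the extension is linear across $\partial M$. This is the required roof.

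Let $p=0$. Choose a point $P$, singular if possible, and let $m$ be its order. Write $m+k$ as a sum of $d=\lceil(m+k)/h\rceil$ integers from $[1,h]$. Glue cyclically $d$ pieces \eqref{eq:trap} with $\ell=0$, using these integers as the orders of the seams. We get a cone of angle $2\pi(m+k)/k$. For small $t$, identify its part $\{y<t\}$ isometrically with a neighbourhood $V$ of $P$, in such a way that $x+iy$ is a natural parameter on one piece, and hence on all of them. Then $M=X\setminus V$ is a base, and
$$
T(M)=d+\mu-w(m)+4g-2.
$$
Take the roof of Proposition~\ref{pr:roof} on $M$ and extend it by $y-t$ to $V$. The collar of $M$ continues the cone, so no secondary singularity appears on $\partial V$. If $P$ is singular, (ii) follows from $d-w(m)\le\lceil k/h\rceil$, because $\lceil k/h\rceil$ equals $4$ for $k=4$ and $3$ for all other $k\ge3$. If $\Psi$ has no singularities, then $g=1$ and $d\le4$, and $P$ is a secondary singularity of multiplicity $d-2$. In this case $s(\Phi)\le2d\le8$. This proves (i) and (ii), as well as (iii) for $n=p=0$.

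Finally, $h\ge k/4$. So for $m>0$ we have $w(m)\le 1+4m/k$, and $w(m)\le4m/k$ if $k$ divides $m$. The orders of all singularities add up to $k(2g-2)$, so the orders of the zeros add up to at most $k(2g-2+n'+p)$. Therefore $\mu\le n'+4(2g-2+n'+p)$, and (iii) follows from (ii).
\end{proof}

Starting from a point, as in the case $p=0$, requires no assumption on the poles. So if switching rays are allowed, every differential is filled by closed broken trajectories.

\begin{corollary}
Every meromorphic $k$-differential with $k\ge3$ has a proper roof. All but finitely many level sets of this roof are finite unions of closed broken trajectories.
\end{corollary}

\section{Generic differentials and lower bounds}\label{sec:lower}

The periods play no role in the existence of a structure, but their linear independence forces secondary singularities. In this section $\Psi$ has admissible singularities, $\Sigma$ is the set of its conical points, and $c_1,\dots,c_p$ are the circumferences of its infinite cylinders. Put $K=\QQ(\zeta)$ and $K_0=K\cap\bR$. As in \cite{ST}, we use the decomposition $K=K_0+K_0\eta$, which is valid for every non-real $\eta\in K$.

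Let $\pi:\widehat Y\to Y$ be the canonical cyclic cover of degree $k$, which may be disconnected. It carries a $1$-form $\omega$ with $\omega^k=\pi^*\Psi$, and a deck transformation $\sigma$ with $\sigma^*\omega=\zeta\omega$. For $F\subset E\subset Y$, denote by $\HH_i(E,F)$ the $\zeta$-eigenspace of $\sigma_*$ in $H_i(\pi^{-1}E,\pi^{-1}F;K)$. The projection $[\gamma]=\frac1k\sum_j\zeta^{-j}\sigma_*^j\gamma$ onto the $\zeta$-eigenspace does not change the period of $\omega$ along a chain $\gamma$. It annihilates the points lying over singularities of order not divisible by $k$, since these points have non-trivial stabilizers.

\begin{THEO}[{\cite[Corollary 2.3]{BCGGM}}]\label{th:per}
The periods of $\omega$ along a basis of $\HH_1(X,\Sigma)$ are local coordinates on the stratum of $k$-differentials with given orders of singularities.
\end{THEO}

(This is stated in \cite{BCGGM} for primitive differentials. In general one applies it to the primitive differential of which $\Psi$ is a power.)

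The map $\HH_1(X,\Sigma)\to\HH_1(Y,\Sigma)$ is onto, and its kernel $R$ is spanned by the loops around the poles of order $-k$. The imaginary parts of the periods along $R$ form the $K_0$-vector space $C=\im(Kc_1+\dots+Kc_p)$. We thus have a $K_0$-linear map
$$
I:\HH_1(Y,\Sigma)\to\bR/C,\qquad I(\gamma)=\im\int_\gamma\omega .
$$

\begin{definition}
The differential $\Psi$ is \emph{generic} if $I$ is injective.
\end{definition}

In every stratum, and for any prescribed admissible residues, almost all differentials are generic. Indeed, fixing the periods along $R$ defines a complex affine subspace in the coordinates of Theorem~\ref{th:per}. A non-generic differential has a real period along some $\gamma\notin R$, and each of these countably many conditions defines a real hyperplane in that subspace.

\begin{theorem}\label{th:lower}
If $\Psi$ is generic and $n'\ge1$, then every quasi-Strebel structure of $\Psi$ satisfies
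$$
s(\Phi)\ge4g-2+n'.
$$
\end{theorem}

\begin{proof}
We may assume that $2g-2+n'>0$, since otherwise the claim is trivial. On the complement of $\Ga=S_\Phi$ there is a single-valued branch $\omega_\Phi$ of $\sqrt[k]\Psi$ with $\im\omega_\Phi=d\Phi$. So the cover is trivial over $Y\setminus\Ga$, and $\Ga$ contains the $n'$ singularities of order not divisible by $k$. Let $n''$ be the number of other conical points on $\Ga$.

We take as vertices of $\Ga$ these $n'+n''$ points and the secondary singularities. Closed geodesics without vertices are allowed as edges. Let $b_0$ be the number of components of $\Ga$ which contain a vertex. Let $L$ be the image of $\HH_1(\Ga,\Sigma\cap\Ga)$ in $\HH_1(Y,\Sigma)$. We shall prove that
\begin{align}
\dim_{K_0}L&\ge 4g-3+2n'+n''-b_0,\label{eq:low}\\
\dim_{K_0}I(L)&\le s(\Phi)+n'+n''-b_0-1.\label{eq:up}
\end{align}
Since $I$ is injective, these two inequalities imply the theorem.

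\smallskip
\emph{Step 1. Proof of \eqref{eq:low}.} The space $\HH_1(Y\setminus\Ga)$ is spanned by the classes $[\gamma]$, where $\gamma$ is a loop on the sheet $\omega=\omega_\Phi$. Their periods are real because $d\Phi$ is exact. By genericity they vanish in $\HH_1(Y)\subset\HH_1(Y,\Sigma)$. Conjugating the coefficients, we see that the image of $H_1(\widehat Y\setminus\pi^{-1}\Ga;K)$ in $H_1(\widehat Y;K)$ has no $\bar\zeta$-component either. This image is therefore orthogonal to $\HH_1(Y)$ for the intersection form. By Lefschetz duality, its orthogonal complement is the image of $H_1(\pi^{-1}\Ga;K)$. Hence $\HH_1(Y)\subset L$.

Triangulate $Y$ with the singularities among the vertices. Every cell contributes one dimension to the $\zeta$-part of the chain complex of $\widehat Y$, except for the $n'$ branch points, which contribute none. This complex has Euler characteristic $2-2g-n'$, so $\dim_K\HH_1(Y)\ge2g-2+n'$. In particular, $L\ne0$.

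The quotient $L/\HH_1(Y)$ is isomorphic to the kernel of $\HH_0(\Sigma\cap\Ga)\to\HH_0(\Ga)$. The source of this map has dimension $n''$. Each component of $\Ga$ contributes at most one dimension to the target, and a component containing a branch point contributes none. So the rank $q$ of the map is at most $n''$ and at most $b_0-1$. Thus
$$
\dim_{K_0}L\ge2(2g-2+n'+n''-q)\ge4g-4+2n'+n''-(b_0-1).
$$

\smallskip
\emph{Step 2. Periods of edges.} Orient an edge $e$, and let $z_e$ be its period for the branch $\omega_\Phi$ on its left. The branch on its right is obtained by multiplying by a $k$-th root of unity $\eta_e=e^{i\theta_e}\ne1$. The increment of $\Phi$ along $e$ is
$$
y_e=\im z_e=\im(\eta_ez_e).
$$
If $\eta_e\ne-1$, we call $e$ \emph{oblique}. In this case
$$
y_e\neq0,\qquad \im(Kz_e)=K_0y_e,\qquad (1-\eta_e)z_e=2y_e\tan(\theta_e/2).
$$
If $\eta_e=-1$, we call $e$ \emph{horizontal}. Writing $\ell_e$ for its length and $\kappa=\sin(2\pi/k)$, we then have
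$$
y_e=0,\qquad \im(Kz_e)=K_0\kappa\ell_e,\qquad (1-\eta_e)z_e=\pm2\ell_e.
$$

Suppose that no endpoint of $e$ is a secondary singularity. Then the lift of $e$ with period $z_e$ defines a class $[e]\in\HH_1(Y,\Sigma)$, and $I((1-\eta_e)[e])=0$. Hence $[e]=0$ and $\im(Kz_e)\subset C$. Since $L\ne0$, it follows that there is at least one secondary singularity.

The residue theorem for $\omega_\Phi$ on the components of $Y\setminus\Ga$ gives $\sum_e(1-\eta_e)z_e=\sum_j\pm c_j$. Multiplying by $\kappa/2$, we get
\begin{equation}\label{eq:rel}
\sum_{e\text{ oblique}}\kappa\tan(\theta_e/2)\,y_e+\sum_{e\text{ horizontal}}\pm\kappa\ell_e\equiv0\pmod C.
\end{equation}
The coefficients $\kappa\tan(\theta_e/2)$ belong to $K_0$, because $i\kappa$ and $i\tan(\theta_e/2)=(\eta_e-1)/(\eta_e+1)$ belong to $K$.

\smallskip
\emph{Step 3. Proof of \eqref{eq:up}.} Let $s_0$ be the number of secondary singularities counted without multiplicity. Let $\Ga_0$ be the graph formed by all the vertices of $\Ga$ and by those horizontal edges which have a secondary singularity as an endpoint. The function $\Phi$ is constant on each component of $\Ga_0$. By Step 2, $I(L)$ is contained in the $K_0$-span of the following numbers:
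\begin{itemize}
\item in each of the $b_0$ components of $\Ga$, the differences between the value of $\Phi$ on one chosen component of $\Ga_0$ and its values on the other ones;
\item the numbers $\kappa\ell_e$ for the edges $e$ of $\Ga_0$.
\end{itemize}
If $b_1$ is the first Betti number of $\Ga_0$, the number of these generators is
\begin{equation}\label{eq:gen}
s_0+n'+n''+b_1-b_0.
\end{equation}

At least two oblique edges meet at each secondary singularity. Indeed, the product of the $\eta_e$ over the outgoing edges is $1$, which rules out exactly one oblique edge. If there were none, all the edges would lie on one line. So at a secondary singularity of valency $d$, we can delete at most $d-3$ edges of $\Ga_0$ and leave at most one half-edge there. Once this is done everywhere, each remaining edge has an endpoint of valency one, so what remains is a forest. Hence $b_1\le s(\Phi)-s_0$, and \eqref{eq:gen} is at most $s(\Phi)+n'+n''-b_0$.

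It remains to gain one more unit. If $\Ga_0$ has an edge, then \eqref{eq:rel} is a non-trivial relation between the generators. If $\Ga_0$ has no edges and $s(\Phi)>s_0$, then $b_1=0<s(\Phi)-s_0$. In the remaining case there is a secondary singularity $P$ of valency $3$ with three oblique edges. Orient them away from $P$. Then $\theta_1+\theta_2+\theta_3\in2\pi\bZ$, so the coefficient of $\Phi(P)$ in \eqref{eq:rel} is
$$
-\kappa\sum_{j=1}^3\tan(\theta_j/2)=-\kappa\prod_{j=1}^3\tan(\theta_j/2)\ne0.
$$
Thus the relation is again non-trivial, and \eqref{eq:up} follows.
\end{proof}

Let $s_{\min}(\Psi)$ be the minimum of $s(\Phi)$ over all quasi-Strebel structures of $\Psi$. If all zeros have order less than $k/2$, then $\sum w(m_i)=n'=n$, and Theorems~\ref{th:main} and~\ref{th:lower} give the following.

\begin{corollary}\label{cor:sharp}
Let $\Psi$ be generic, with $n\ge1$ and with all zeros of order less than $k/2$.

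\noindent{\rm(i)} If $p=1$, then $s_{\min}(\Psi)=4g-2+n$.

\noindent{\rm(ii)} If $p=0$, then $s_{\min}(\Psi)$ exceeds $4g-2+n$ by at least $0$ and at most $3$ (at most $4$ for $k=4$).
\end{corollary}

Part (ii) covers almost all holomorphic $k$-differentials in genus $g\ge2$. Part (i) covers almost all differentials $i^kV(z)Q(z)^{-1}dz^k$ with $V$ and $Q$ monic and $\deg Q-\deg V=k$, which is the form arising in Heine--Stieltjes theory \cite{HoSh}. For them, $s_{\min}=\deg V+\deg Q-2$.

By Theorem~\ref{th:lower}, the linear growth in $g$ and $n'$ in Theorem~\ref{th:main}(iii) is necessary. For odd $k$, so is the linear growth in $p$.

\begin{proposition}\label{pr:neck}
For every odd $k\ge3$ and every even $p\ge2$, there is a $k$-differential with admissible singularities, with $g=1$, $n'=0$ and $p$ poles of order $-k$, such that $s_{\min}\ge p/30$.
\end{proposition}

\begin{proof}
Take horizontal cylinders $Z_1,\dots,Z_p$ of circumference $1$, indexed modulo $p$. Let $Z_j$ have height $2$ for odd $j$ and height $1$ for even $j$. Join the top circles of $Z_{2j-1}$ and $Z_{2j}$ at a point, and attach to the resulting figure eight an upward half-infinite cylinder of circumference $2$. Likewise, join the bottom circles of $Z_{2j}$ and $Z_{2j+1}$ and attach a downward half-infinite cylinder. We obtain a torus with a $1$-form $\omega_0$ which has $p$ simple poles and $p$ simple zeros. Put $\Psi=\omega_0^k$.

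A switching edge has one of finitely many directions with respect to $\omega_0$. None of these is the real direction, since distinct roots of unity of odd order have distinct imaginary parts. So each edge meets the interior of at most one $Z_j$. Choose the twists of the cylinders so that no segment joining two zeros has one of these directions. Then every edge ends at a secondary singularity. As $d\le3(d-2)$ for $d\geq3$, there are at most $3s(\Phi)$ edges.

If $S_\Phi$ misses the interior of $Z_j$, then $d\Phi=\im\omega_0$ there, because no other branch has a real period. Consider the loop formed by shortest segments joining the two zeros across each of $Z_1,\dots,Z_p$, alternately upwards and downwards. Along it, $\im\omega_0$ has integral $p/2$ and $d\Phi$ has integral $0$. The two integrals differ on at most $3s(\Phi)$ segments. On each of these they differ by less than $5$, since the segments have length less than $5/2$. Hence $p/2\le15s(\Phi)$.
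\end{proof}

\section{Outlook}\label{sec:final}

\noindent{\bf 1.} The existence question is settled for all $k\ge3$, but we have found the generic value of $s_{\min}$ exactly only in the situation of Corollary~\ref{cor:sharp}(i).

\begin{problem}
Determine the largest value of $s_{\min}$ on a stratum with $p\ne1$, or with zeros of order at least $k/2$.
\end{problem}

\noindent{\bf 2.} The structures coming from Heine--Stieltjes theory are positive, that is, $\Phi$ is subharmonic on $X$, see \cite[\S~3]{ST}. Our construction does not control the sign of the Laplacian along the seams.

\begin{problem}
Characterize, in terms of the flat geometry, the differentials which have a positive quasi-Strebel structure.
\end{problem}

\end{document}
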